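\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Di}{\operatorname{D}}
\newcommand{\NT}{\widetilde{\mathcal N}_2}
\newcommand{\Car}{\mathscr C_2}
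\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\VMO}{\operatorname{VMO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Rellich--Hassell--Tao inequality in rough domains]{The Rellich--Hassell--Tao inequality in rough domains: Boundary localization and the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded Lipschitz domain, an $L^2$-normalized Dirichlet eigenfunction $\psi$ with eigenvalue $E$ satisfies $\Vert\partial_\nu\psi\Vert_{L^2(\partial\Omega)}\lesssim E^{1/2}$. We show that this inequality does not extend to chord-arc domains, however flat, and we find the exponent that replaces $1/2$. For each $n\geq1$ and $\ep>0$ we construct a vanishing chord-arc domain in $\R^{n+1}$, smooth except at one point and $(1+\ep)$-bi-Lipschitz equivalent to a ball, with a sequence of eigenfunctions whose whole mass concentrates at that point and for which
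\[
\Vert\partial_\nu\psi\Vert_{L^2(\partial\Omega)}\gtrsim E^{3/4}(\log E)^{-(1+\ep)/2}.
\]
In the other direction, for $n\geq2$ we prove that
\[
\Vert\NT(\nabla\psi)\Vert_{L^p(\partial\Omega)}\lesssim E^{\frac34+\frac n2(\frac12-\frac1p)_+}
\]
for any real symmetric elliptic operator, on any bounded corkscrew domain with Ahlfors regular boundary where the Dirichlet problem with $L^{p'}$ data is solvable. The example shows that this power is optimal for every $p\geq2$. It also shows that the sup-norm bound of smooth domains and the hidden regularity of the wave equation fail in vanishing chord-arc domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec.intro}

Many boundary estimates for elliptic equations, first obtained in Lipschitz domains from Rellich identities, are now known in domains that are not locally graphs. The theory is most complete for \emph{vanishing chord-arc domains}, whose unit normal has vanishing mean oscillation. There the Poisson kernel has logarithm in $\VMO$ \cite{kt97}, and the classical boundary value problems for the Laplacian are solvable in every $L^p$, $1<p<\infty$, just as in $C^1$ domains \cite{hmt10}. This article concerns the application for which Rellich devised his identity \cite{rel40}, namely the eigenvalue problem
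\begin{equation}\label{eq.eigen}
\left\{\begin{aligned}-\Delta\psi&=E\psi,\quad&&\text{in }\Omega,\\ \psi&=0,&&\text{on }\partial\Omega,\\ \Vert\psi\Vert_{L^2(\Omega)}&=1.\end{aligned}\right.
\end{equation}
Ozawa \cite{oza93} asked whether the normal derivative of $\psi$ always has the size $E^{1/2}$ predicted by scaling. Hassell and Tao \cite{ht02} studied this question on smooth manifolds with boundary. They proved that the upper bound
\begin{equation}\label{eq.ht}
\Vert\partial_\nu\psi\Vert_{L^2(\partial\Omega,\sigma)}\leq C_\Omega E^{1/2}
\end{equation}
always holds, whether or not there are trapped geodesics; see \cite{xu12} for spectral clusters. The proof only needs a smooth vector field transversal to the boundary, so (\ref{eq.ht}) also holds in bounded Lipschitz domains.

Such a field need not exist in a rougher domain. Mourgoglou, Poggi and Tolsa \cite{mpt25} obtained boundary estimates for eigenfunctions without it. Assuming only that $\Omega$ has corkscrew points and Ahlfors regular boundary, and that the Dirichlet problem $(\Di_{p'}^L)$ with $L^{p'}$ data is solvable, they bounded the non-tangential maximal function $\NT(\nabla\psi)$ in $L^p$ by $E$ times a Carleson norm of $\psi$. For $p=2$ this gives
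\begin{equation}\label{eq.mpt}
\Vert\NT(\nabla\psi)\Vert_{L^2(\partial\Omega,\sigma)}\leq C_\Omega E.
\end{equation}
They compare their estimates with (\ref{eq.ht}), and point out that the usual techniques do not reach their setting. This leaves two questions. Does (\ref{eq.ht}) remain true in rough domains where the $L^2$ Dirichlet problem is solvable, or at least in vanishing chord-arc domains? If not, which power between $1/2$ and $1$ is correct? To our knowledge neither had been decided.

We answer both. Definitions are collected in Section \ref{sec.prelim}. Throughout, we write
\[
\beta_p:=\frac12+n\Big(\frac12-\frac1p\Big)_+,\qquad p\in(1,\infty].
\]

\begin{theorem}[Localization Theorem]\label{thm.local}
Let $n\geq1$ and $\ep\in(0,1)$. There is a domain $\Omega\subset\R^{n+1}$, the image of a unit ball under a $(1+\ep)$-bi-Lipschitz homeomorphism of $\R^{n+1}$, with the following properties:
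\begin{enumerate}[(i)]
\item\label{item.geom} $\Omega$ is a vanishing chord-arc domain, $0\in\partial\Omega$, and $\partial\Omega$ is $C^\infty$ away from $0$.
\item\label{item.mass} There are solutions $\psi_j$ of (\ref{eq.eigen}) with eigenvalues $E_j\to\infty$, and balls $B(x_j,r_j)$ with $x_j\to0$, such that
\[
r_j\leq E_j^{-1/2}(\log E_j)^{1+\ep},\qquad\int_{\Omega\cap B(x_j,r_j)}\psi_j^2\,dx\longrightarrow1.
\]
\item\label{item.flux} There is $c>0$ such that for all $j$ and all $p\in[2,\infty]$,
\begin{equation}\label{eq.lower}
\Vert\partial_\nu\psi_j\Vert_{L^p(\partial\Omega,\sigma)}\geq c\,E_j^{(1+\beta_p)/2}(\log E_j)^{-(1+\ep)\beta_p}.
\end{equation}
In particular, $\Vert\partial_\nu\psi_j\Vert_{L^2(\partial\Omega,\sigma)}\geq cE_j^{3/4}(\log E_j)^{-(1+\ep)/2}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec.local}. We stress that the domain is fixed and that the $\psi_j$ are exact eigenfunctions. They live in balls whose radius exceeds the wavelength only by a logarithmic factor, and the measures $\psi_j^2\,dx$ converge to the Dirac mass at a boundary point.

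Localization is easy to produce with small chambers that are closed, or nearly so. A vanishing chord-arc domain has no such chambers, since at every small scale it is close to a half-space. What we use is that the approximating half-space may turn as the scale decreases. Near each of two nearby boundary points we turn it slowly through a right angle, so that two very small pieces of the boundary face each other. These pieces act as the mirrors of an optical resonator, and they hold a Gaussian beam up to an exponentially small error. We then dilate the resonator and follow the eigenvalues of the whole domain. Some eigenvalue must keep pace with the frequency of the beam, and this forces its eigenfunctions into the resonator.

Our second result improves (\ref{eq.mpt}), under the same hypotheses, to the power that appears in (\ref{eq.lower}).

\begin{theorem}[The upper bound]\label{thm.upper}
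Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded domain with the corkscrew condition whose boundary is $n$-Ahlfors regular. Let $L=-\dv A\nabla$, where $A$ is real, symmetric, bounded and uniformly elliptic. Let $p\in(1,\infty)$, and assume that $(\Di_{p'}^L)$ is solvable in $\Omega$. If $\psi\in W_0^{1,2}(\Omega)$ satisfies $L\psi=E\psi$, then
\begin{equation}\label{eq.upper}
\Vert\NT(\nabla\psi)\Vert_{L^p(\partial\Omega,\sigma)}\leq CE^{(1+\beta_p)/2}\Vert\psi\Vert_{L^2(\Omega)}.
\end{equation}
The constant depends only on $n$, $p$, ellipticity, the corkscrew and Ahlfors regularity constants, the $(\Di_{p'}^L)$ constant and, if $p<2$, on $\sigma(\partial\Omega)$.
\end{theorem}

We prove this in Section \ref{sec.upper}. The part of $\psi$ within one wavelength of the boundary solves a Poisson problem with data in that layer, and we apply the estimate of \cite{mpt25} to this part alone. Data in a thin layer have Carleson functional controlled by a maximal function on the boundary; we adapt an estimate of this kind from Mourgoglou and Poggi \cite[Section 4]{mp26}.

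The two theorems determine the exponent, and the example rules out two further estimates that hold in smooth domains.

\begin{corollary}[Sharp exponents]\label{cor.sharp}
\leavevmode
\begin{enumerate}[(i)]
\item Let $n\geq2$ and $p\in[2,\infty)$. The estimate $\Vert\NT(\nabla\psi)\Vert_{L^p(\sigma)}\leq C_\Omega E^s$ holds for all solutions of (\ref{eq.eigen}), in every bounded vanishing chord-arc domain $\Omega\subset\R^{n+1}$, if and only if $s\geq\frac34+\frac n2(\frac12-\frac1p)$.
\item In the domain of Theorem \ref{thm.local}, $\Vert\psi_j\Vert_{L^\infty(\Omega)}\gtrsim E_j^{(n+1)/4}(\log E_j)^{-(1+\ep)(n+1)/2}$.
\item In the same domain, there is no $s<3/2$ such that
\begin{equation}\label{eq.wave}
\Vert\partial_\nu w\Vert_{L^2((0,1)\times\partial\Omega)}\lesssim\Vert(-\Delta)^{s/2}w(0)\Vert_{L^2(\Omega)}
\end{equation}
for all solutions of the Dirichlet wave equation with $\partial_tw(0)=0$.
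\end{enumerate}
\end{corollary}

In a smooth domain one has $\Vert\psi\Vert_\infty\lesssim E^{n/4}$ \cite{gri02}, and (\ref{eq.wave}) holds with $s=1$ \cite{llt86}. The power $E^{(n+1)/4}$ in (ii) is the one that the heat kernel gives as an upper bound in an arbitrary open set.

\subsection{Further remarks}

The exponent $3/4$ already appears in the boundary decay estimates of Davies \cite{dav00}. When Hardy's inequality holds with the constant of a convex domain, they give $\int_{\{\dist(x,\partial\Omega)<s\}}\psi^2\lesssim s^3E^{3/2}$. For coefficients of low regularity, concentration of waves at a point was constructed by Castro and Zuazua \cite{cz02}. The survey \cite{gn13} describes the known mechanisms of localization for the Laplacian.

Several tools in Section \ref{sec.local} are classical. Quasimodes attached to a stable bouncing ball orbit are treated in \cite{bb91}, and exponentially accurate ones in an open elliptical cavity are used in \cite{bcgll11}. The exact Gaussian beam that we use is the complex source field of Deschamps \cite{des71}. Logarithmic spirals are a standard source of bi-Lipschitz maps with constant close to $1$; see \cite{fh88}. A quasimode need not be close to any eigenfunction \cite{arn72}. The idea of passing from one to the other by varying a parameter and comparing eigenvalue velocities is due to Hassell \cite{has10}, and our use of it is closest to that of Colin de Verdi\`ere \cite{cdv09}; see also \cite{hil09}.

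We do not determine the exact logarithmic factor in (\ref{eq.lower}). Nor do we show that (\ref{eq.upper}) is sharp for $p<2$, where one would need eigenfunctions spread along the boundary.

\subsection{Outline}
Section \ref{sec.prelim} contains the definitions, the results that we quote, and four lemmas. Theorem \ref{thm.upper} is proved in Section \ref{sec.upper}. Theorem \ref{thm.local} and Corollary \ref{cor.sharp} are proved in Section \ref{sec.local}.

\section{Preliminaries}\label{sec.prelim}

The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide constants that depend only on the fixed data of the statement being proved. We put $\e:=e_{n+1}$ and $\Hs:=\{x\in\R^{n+1}:x\cdot\e>0\}$. We fix a smooth non-increasing $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

Given a bounded open set $\Omega\subset\R^{n+1}$, let $\delta(x):=\dist(x,\partial\Omega)$, let $\sigma:=\mathcal H^n|_{\partial\Omega}$, and let $\nu=\nu_\Omega$ be the outer unit normal where it exists. The boundary is \emph{$n$-Ahlfors regular} if $\sigma(B(\xi,r))$ is comparable to $r^n$ for $\xi\in\partial\Omega$ and $0<r\leq\diam\Omega$. The \emph{corkscrew condition} asks that each such $B(\xi,r)\cap\Omega$ contain a ball of radius comparable to $r$.

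\begin{definition}[Vanishing chord-arc domains]
A bounded domain $\Omega$ is a \emph{vanishing chord-arc domain} if $\Omega$ and $\R^{n+1}\setminus\overline\Omega$ are NTA domains, $\partial\Omega$ is $n$-Ahlfors regular, and $\nu\in\VMO(\sigma)$. The last condition means that the mean oscillation of $\nu$ on surface balls of radius $r$ tends to $0$ uniformly as $r\to0$.
\end{definition}

The first two conditions hold for the image of a ball under any bi-Lipschitz homeomorphism of $\R^{n+1}$. By \cite[Section 4]{hmt10}, vanishing chord-arc domains are regular Semmes--Kenig--Toro domains. In particular they are Reifenberg flat with vanishing constant.

\subsection{Non-tangential maximal functions and Carleson functions}

For $f\in L^2_{\operatorname{loc}}(\Omega)$ and $x\in\Omega$, let $f_W(x)$ be the square root of the average of $|f|^2$ over $B(x,\delta(x)/2)$. For $\xi\in\partial\Omega$, put $\gamma(\xi):=\{x\in\Omega:|x-\xi|<2\delta(x)\}$ and
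\[
\NT(f)(\xi):=\sup_{x\in\gamma(\xi)}f_W(x),\qquad\Car(f)(\xi):=\sup_{r>0}\frac1{r^n}\int_{B(\xi,r)\cap\Omega}f_W\,dx.
\]
If the boundary is $n$-Ahlfors regular, then the maximal operator $\mathcal Mg(\xi):=\sup_{r>0}r^{-n}\int_{B(\xi,r)}|g|\,d\sigma$ is bounded on $L^p(\sigma)$ for $p>1$.

\subsection{Elliptic PDE preliminaries}

We say that $(\Di_q^L)$ is \emph{solvable} in $\Omega$ if the solution $u$ of $Lu=0$ with continuous boundary data $g$ always satisfies $\Vert\sup_{\gamma(\cdot)}|u|\,\Vert_{L^q(\sigma)}\leq C\Vert g\Vert_{L^q(\sigma)}$. We quote two results. The second is used only in Corollary \ref{cor.sharp} (i).

\begin{proposition}[{\cite[Theorem 1.8]{mpt25}}]\label{prop.mpt}
Let $\Omega$, $L$ and $p$ be as in Theorem \ref{thm.upper}. If $H$ and $F$ are bounded and compactly supported in $\Omega$, then the solution $v\in W_0^{1,2}(\Omega)$ of $Lv=H-\dv F$ satisfies
\begin{equation}\label{eq.pr}
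\Vert\NT(\nabla v)\Vert_{L^p(\sigma)}\lesssim\Vert\Car(H)\Vert_{L^p(\sigma)}+\Vert\Car(F/\delta)\Vert_{L^p(\sigma)}.
\end{equation}
\end{proposition}

In \cite{mpt25} the averages of $H$ are taken with an exponent smaller than $2$, and (\ref{eq.pr}) follows by H\"older's inequality.

\begin{proposition}[\cite{kt97,hmt10}]\label{prop.kt}
In a bounded vanishing chord-arc domain, $(\Di_q^{-\Delta})$ is solvable for every $q\in(1,\infty)$.
\end{proposition}

For a bounded open set $U$, we denote by $E_1(U)\leq E_2(U)\leq\cdots$ the Dirichlet eigenvalues of $-\Delta$, counted with multiplicity. Eigenfunctions are real and are extended by zero outside $U$. \emph{Normalized} refers to the $L^2$ norm.

\subsection{Useful lemmas}

Given $z\in\R^{n+1}$ and $r>0$, consider the truncated dilation field
\begin{equation}\label{eq.field}
X(x)=X_{z,r}(x):=\chi(|x-z|/r)\,(x-z).
\end{equation}
Its Jacobian matrix $\nabla X$ is symmetric. For eigenfunctions $\psi,w$ of $U$ with the same eigenvalue $E$, define
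\[
Q(\psi,w)=Q_{z,r}(\psi,w):=\int_U\Big[2(\nabla X)\nabla\psi\cdot\nabla w-(\dv X)\big(\nabla\psi\cdot\nabla w-E\psi w\big)\Big]\,dx.
\]
This form measures at once the mass near $z$, the flux through the boundary, and the velocity of the eigenvalue.

\begin{lemma}\label{lm.rellich}
Let $\psi$ be a normalized eigenfunction of $U$ with eigenvalue $E$. Then, with $C=C(n)$,
\begin{equation}\label{eq.twosided}
2E\Big(1-C\int_{U\setminus B(z,r)}\psi^2\Big)-\frac C{r^2}\leq Q(\psi,\psi)\leq2E\int_{B(z,2r)}\psi^2+\frac C{r^2}.
\end{equation}
If $U$ has smooth boundary in a neighborhood of $\overline{B(z,2r)}$, then also
\begin{equation}\label{eq.rellich}
Q(\psi,\psi)=\int_{\partial U}|\partial_\nu\psi|^2\,X\cdot\nu\,d\sigma.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Testing the equation with $g\psi$, where $g\in C_c^\infty(\R^{n+1})$, gives
\begin{equation}\label{eq.test}
\int g\,(|\nabla\psi|^2-E\psi^2)=\frac12\int\psi^2\Delta g.
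\end{equation}
With $s=|x-z|/r$, the eigenvalues of $\nabla X$ are $g_0:=\chi(s)$ and $g_1:=\chi(s)+s\chi'(s)\leq g_0$. The functions $g_0$, $g_1$ and $\dv X$ all have Laplacian $O(r^{-2})$. Applying (\ref{eq.test}) to each of them, we get
\[
2E\int g_1\psi^2-Cr^{-2}\leq Q(\psi,\psi)\leq2E\int g_0\psi^2+Cr^{-2}.
\]
Now $g_0\leq{\bf1}_{B(z,2r)}$, $|g_1|\leq C$, and $g_1=1$ on $B(z,r)$, so (\ref{eq.twosided}) follows. Formula (\ref{eq.rellich}) is Rellich's identity. It is the divergence theorem for the field $2(X\cdot\nabla\psi)\nabla\psi-(|\nabla\psi|^2-E\psi^2)X$, which is smooth up to the boundary.\hfill$\square$

\smallskip
The next lemma is a form of Hadamard's variational formula that allows for multiple eigenvalues.

\begin{lemma}\label{lm.hadamard}
Let $T_a$ be the flow of the field (\ref{eq.field}), let $U$ be bounded and open, and set $U^a:=T_a(U)$ and $E_m(a):=E_m(U^a)$. Each $E_m(\cdot)$ is locally Lipschitz. If all of them are differentiable at $a$, then
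\[
Q(\psi,\psi)=-E_m'(a)
\]
for \emph{every} normalized eigenfunction $\psi$ of $U^a$ with eigenvalue $E_m(a)$.
\end{lemma}

\noindent\emph{Proof.} Composition with $T_b$ turns the eigenvalue problem in $U^{a+b}$ into
\begin{equation}\label{eq.pullback}
\int_{U^a}A_b\nabla v\cdot\nabla w=E\int_{U^a}J_b\,vw\qquad\text{for all }w\in W_0^{1,2}(U^a),
\end{equation}
where $J_b=\det\nabla T_b$ and $A_b=J_b(\nabla T_b)^{-1}(\nabla T_b)^{-T}$. Uniformly in $x$,
\[
J_b=1+b\dv X+O(b^2),\qquad A_b=I+b\big((\dv X)I-2\nabla X\big)+O(b^2).
\]
The Lipschitz property follows from the min-max principle.

Let $E:=E_m(a)$, let $V$ be its eigenspace, and let $\Lambda:=\{l:E_l(a)=E\}$. For $l\in\Lambda$, the difference $E_l(\cdot)-E_m(\cdot)$ does not change sign and vanishes at $a$. Hence $E_l'(a)=E_m'(a)$. Choose solutions $v_b^l$, $l\in\Lambda$, of (\ref{eq.pullback}) with eigenvalues $E_l(a+b)$, orthonormal in $L^2(J_b\,dx)$. Along a sequence $b\to0$ they converge, weakly in $W_0^{1,2}(U^a)$ and strongly in $L^2$, to an orthonormal basis $\{\psi^l\}_{l\in\Lambda}$ of $V$. For $w\in V$ we have $\int\nabla v_b^l\cdot\nabla w=E\int v_b^lw$. Subtracting this from (\ref{eq.pullback}) gives
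\[
\int(A_b-I)\nabla v_b^l\cdot\nabla w-E\int(J_b-1)v_b^lw=\big(E_l(a+b)-E\big)\int J_bv_b^lw.
\]
Divide by $b$ and pass to the limit to obtain $-Q(\psi^l,w)=E_m'(a)\int\psi^lw$. The $\psi^l$ span $V$, so the lemma follows.\hfill$\square$

\smallskip
Localization of an eigenspace survives any modification of the domain in a small enough ball.

\begin{lemma}\label{lm.stable}
Let $U$ be a bounded smooth domain with $0\in\partial U$, let $B$ be a ball, $m\geq1$ and $\eta>0$. Assume that every normalized eigenfunction with eigenvalue $E_m(U)$ satisfies $\int_{\R^{n+1}\setminus B}\psi^2<\eta$. Then there is $R>0$ such that every open set $U'$ with $U'\setminus B(0,R)=U\setminus B(0,R)$ has the same property, and $|E_m(U')-E_m(U)|<1$.
\end{lemma}

\noindent\emph{Proof.} Let $U_i$ agree with $U$ outside $B(0,R_i)$, where $R_i\to0$, and let $\psi_i^m$ be any normalized eigenfunction with eigenvalue $E_m(U_i)$. It is enough to show that, along a subsequence, $E_m(U_i)\to E_m(U)$ and $\psi_i^m$ converges in $L^2$ to an eigenfunction of $U$ with eigenvalue $E_m(U)$.

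Every compact subset of $U$ lies in $U_i$ for large $i$. By min-max, $\limsup E_m(U_i)\leq E_m(U)$. Complete $\psi_i^m$ to an orthonormal system $\psi_i^1,\dots,\psi_i^m$ with eigenvalues $E_1(U_i),\dots,E_m(U_i)$. Along a subsequence the eigenvalues converge to numbers $\mu_1\leq\dots\leq\mu_m$, and the functions converge weakly in $W^{1,2}(\R^{n+1})$ and strongly in $L^2$. The limits are orthonormal and vanish outside $U$. Since $U$ is smooth, they belong to $W_0^{1,2}(U)$. Testing with $C_c^\infty(U)$ shows that they are eigenfunctions of $U$ with eigenvalues $\mu_1,\dots,\mu_m$. Therefore $E_m(U)\leq\mu_m$, and equality holds.\hfill$\square$

\smallskip
Finally we record an exact Gaussian beam. Write points of $\R^{n+1}$ as $x=(t,y)$, with $t=x_1$ and $y\in\R^n$.

\begin{lemma}\label{lm.beam}
There is $\rho_0=\rho_0(n)>0$ such that, for all large $k$, there is a smooth complex function $\phi_k$ on $Z:=\{|t|<2,\ |y|<\rho_0\}$ with $(\Delta+k^2)e^{ik\phi_k}=0$. With $\tau_k:=\re\phi_k$ and $C=C(n)$, it satisfies $|\nabla\phi_k|\leq C$ and
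\begin{gather}
|\tau_k-t|\leq C(|y|^2+k^{-1}),\qquad|\nabla(\tau_k-t)|\leq C(|y|+k^{-1}),\label{eq.phase}\\
\tfrac1{12}|y|^2-Ck^{-1}\leq\im\phi_k\leq|y|^2+Ck^{-1}.\label{eq.decay}
\end{gather}
\end{lemma}

\noindent\emph{Proof.} Let $\varrho:=(t-i)\big(1+|y|^2(t-i)^{-2}\big)^{1/2}$, with the principal square root. It is a branch of the distance to the complex point $ie_1$, so $\nabla\varrho\cdot\nabla\varrho=1$ and $\Delta\varrho=n/\varrho$. Hence $f(k\varrho)$ solves the Helmholtz equation if $f$ is holomorphic and $f''+\frac nwf'+f=0$. We take $f(w)=w^{-\mu}H_\mu^{(1)}(w)$ with $\mu=(n-1)/2$.

For small $\rho_0$, the set $\varrho(Z)$ lies in a compact rectangle $K$ in the lower half-plane. Hankel's asymptotic formula \cite[Chapter 7]{olv97} gives a constant $c_n\neq0$ such that
\[
f(kw)=c_n(kw)^{-n/2}e^{ikw}\big(1+O(k^{-1})\big),
\]
uniformly for $w$ in a slightly larger rectangle. So, for large $k$, $f(kw)=c_nk^{-n/2}e^{ikw+\ell_k(w)}$, with $\ell_k$ holomorphic and uniformly bounded there. By Cauchy's estimates, $\ell_k'$ is uniformly bounded on $K$. Put
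\[
\phi_k:=\varrho+i+\frac{\ell_k(\varrho)}{ik}.
\]
Then $e^{ik\phi_k}$ is a constant multiple of $f(k\varrho)$, and $\phi_k=\varrho+i+O(k^{-1})$ in $C^1(Z)$. The estimates follow, after decreasing $\rho_0$, from the expansion
\[
\varrho+i=t+\frac{(t+i)|y|^2}{2(1+t^2)}+O(|y|^4),
\]
whose remainder has gradient $O(|y|^3)$.\hfill$\square$

\section{The upper bound}\label{sec.upper}

\noindent\emph{Proof of Theorem \ref{thm.upper}.} Assume that $\Vert\psi\Vert_2=1$ and put $h:=E^{-1/2}$. By Poincar\'e's inequality, $h\lesssim\diam\Omega$. We must show that $\Vert\NT(\nabla\psi)\Vert_{L^p(\sigma)}\lesssim h^{-1-\beta_p}$.

{\bf Averages on the boundary.} For $r\geq h$ and $\xi\in\partial\Omega$, define
\[
g_r(\xi):=\Big(\frac1{r^{n+1}}\int_{B(\xi,r)}\big(\psi^2+h^2|\nabla\psi|^2\big)\,dx\Big)^{1/2}.
\]
Since $\int(\psi^2+h^2|\nabla\psi|^2)\lesssim1$, we have $\Vert g_r\Vert_\infty\lesssim r^{-(n+1)/2}$. Fubini's theorem and Ahlfors regularity give $\Vert g_r\Vert_{L^2(\sigma)}\lesssim r^{-1/2}$. Interpolating if $p\geq2$, and using H\"older's inequality if $p<2$, we obtain
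\begin{equation}\label{eq.g}
\Vert g_r\Vert_{L^p(\sigma)}\lesssim r^{-\beta_p}.
\end{equation}
Let $\eta:=\chi(\delta/h)$, and split $\psi=v+w$ with $v:=\eta\psi$ and $w:=(1-\eta)\psi$.

{\bf The part away from the boundary.} We have $|\nabla w|\lesssim(|\nabla\psi|+h^{-1}|\psi|){\bf1}_{\{\delta\geq h\}}$. Let $x\in\gamma(\xi)$. Then $(\nabla w)_W(x)=0$ unless $\delta(x)\geq2h/3$. In that case there is $r=2^ih$, $i\geq0$, with $\frac52\delta(x)\leq r\leq5\delta(x)$, and $B(x,\delta(x)/2)\subset B(\xi,r)$. Hence $\NT(\nabla w)\lesssim h^{-1}\sum_{i\geq0}g_{2^ih}$, and (\ref{eq.g}) gives
\begin{equation}\label{eq.far}
\Vert\NT(\nabla w)\Vert_{L^p(\sigma)}\lesssim h^{-1-\beta_p}.
\end{equation}

{\bf The boundary layer.} The function $v\in W_0^{1,2}(\Omega)$ solves $Lv=H-\dv F$, where
\[
H:=E\eta\psi-A\nabla\psi\cdot\nabla\eta,\qquad F:=\psi A\nabla\eta.
\]
Since $Eh^2=1$, Moser's estimate up to the boundary \cite[Theorem 8.25]{gt01} gives
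\begin{equation}\label{eq.moser}
\sup_{B(z,h)}|\psi|\lesssim\Big(\frac1{h^{n+1}}\int_{B(z,2h)}\psi^2\Big)^{1/2}\qquad\text{for every }z\in\R^{n+1}.
\end{equation}
In particular, $F$ is bounded and compactly supported in $\Omega$. The truncations $H_i:=H{\bf1}_{\{\delta>1/i,\,|H|\leq i\}}$ converge to $H$ in $L^2$, so the corresponding solutions converge to $v$ in $W_0^{1,2}(\Omega)$. By Proposition \ref{prop.mpt} and Fatou's lemma,
\begin{equation}\label{eq.near}
\Vert\NT(\nabla v)\Vert_{L^p(\sigma)}\lesssim\Vert\Car(f)\Vert_{L^p(\sigma)},\qquad f:=|H|+|F|/\delta.
\end{equation}

Write $g:=g_{9h}$. We claim that
\begin{equation}\label{eq.carleson}
\Car(f)\lesssim h^{-1}(g+\mathcal Mg)\qquad\text{on }\partial\Omega.
\end{equation}
Together with (\ref{eq.g}), (\ref{eq.far}) and (\ref{eq.near}), this proves the theorem.

\emph{Proof of (\ref{eq.carleson}).} Observe that
\[
f\lesssim h^{-2}|\psi|{\bf1}_{\{\delta\leq2h\}}+h^{-1}|\nabla\psi|{\bf1}_{\{h\leq\delta\leq2h\}}.
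\]
Thus $f_W(x)=0$ if $\delta(x)\geq4h$. Suppose that $\delta(x)<4h$ and $\xi'\in\partial\Omega\cap B(x,5h)$. Then $B(x,\delta(x)/2)\subset B(\xi',7h)$, and on this ball $|\psi|\lesssim g(\xi')$ by (\ref{eq.moser}). The gradient term contributes to $f_W(x)$ only if $\delta(x)\geq2h/3$, and then its contribution is $O(h^{-2}g(\xi'))$. Therefore
\begin{equation}\label{eq.fw}
f_W(x)\lesssim h^{-2}g(\xi')\qquad\text{for all }\xi'\in\partial\Omega\cap B(x,5h).
\end{equation}
Fix $\xi\in\partial\Omega$. If $r\leq h$, we take $\xi'=\xi$ and find that $r^{-n}\int_{B(\xi,r)\cap\Omega}f_W\lesssim h^{-1}g(\xi)$. If $r>h$, we average (\ref{eq.fw}) in $\xi'$, using that $\sigma(B(x,5h))\gtrsim h^n$ when $\delta(x)<4h$. By Fubini's theorem,
\[
\int_{B(\xi,r)\cap\Omega}f_W\,dx\lesssim h^{-2-n}\int_{B(\xi,r)}\int_{B(x,5h)}g\,d\sigma\,dx\lesssim h^{-1}\int_{B(\xi,6r)}g\,d\sigma\lesssim h^{-1}r^n\mathcal Mg(\xi).
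\]
This proves (\ref{eq.carleson}), and with it the theorem.\hfill$\square$

\section{Proof of the Localization Theorem}\label{sec.local}

In this section, constants denoted by $C$, and implicit constants, depend only on $n$.

\medskip
\noindent\emph{Proof of Theorem \ref{thm.local}.}

{\bf Part 1. An almost flat resonator.}

\begin{claim}\label{claim.cavity}
For every small $\kappa>0$ there is $c_\kappa>0$ with the following property. For all sufficiently large $k\in\pi\mathbb N$, there is a $C^\infty$ diffeomorphism $\Theta$ of $\R^{n+1}$, equal to the identity outside $B(0,2)$, such that, with $D:=\Theta(\Hs)$:
\begin{enumerate}[(a)]
\item\label{item.a} $\Theta$ and $\Theta^{-1}$ are $(1+C\kappa)$-Lipschitz.
\item\label{item.b} $\Vert\nu_D\circ\Theta\Vert_{\BMO(\partial\Hs)}\leq C\kappa$.
\item\label{item.c} There is a non-zero $q\in C^\infty(\overline D)$, supported in $B(0,2)$ and vanishing on $\partial D$, with
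\[
\Vert(\Delta+k^2)q\Vert_{L^2(D)}\leq e^{-c_\kappa k}\Vert q\Vert_{L^2(D)}.
\]
\end{enumerate}
\end{claim}

\emph{Two facing mirrors.} Let $\mathcal R_\alpha$ be the rotation of the plane spanned by $e_1$ and $\e$, fixing its orthogonal complement, such that $\mathcal R_\alpha\e=\cos\alpha\,\e+\sin\alpha\,e_1$. Fix a smooth $\vartheta:\R\to[0,\pi/2]$ that is zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $\pi/2$ on $[1,\infty)$. Define
\[
\theta(x):=\vartheta\Big(\kappa\log\frac1{2|x+e_1|}\Big)-\vartheta\Big(\kappa\log\frac1{2|x-e_1|}\Big).
\]
The function $\theta$ is smooth, vanishes outside the two balls $B(\pm e_1,1/2)$, and equals $\mp\pi/2$ near $\pm e_1$. In $B(\pm e_1,1/2)$ we have $|\nabla\theta|\leq C\kappa/|x\mp e_1|$. Since $\log|x\mp e_1|\in\BMO(\partial\Hs)$ and $\vartheta$ is Lipschitz,
\begin{equation}\label{eq.bmo}
\Vert\theta\Vert_{\BMO(\partial\Hs)}\leq C\kappa.
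\end{equation}
Let $S(x):=\pm e_1+\mathcal R_{-\theta(x)}(x\mp e_1)$ in $B(\pm e_1,1/2)$, and $S(x):=x$ elsewhere. This map rotates each small sphere centered at $\pm e_1$. It is a diffeomorphism, its inverse is given by the same formula with $\mathcal R_{\theta(x)}$, and $\nabla S^{-1}=\mathcal R_\theta+O(\kappa)$.

Next fix $\varphi\in C_c^\infty(B(0,3/4))$ with $\varphi\geq0$ and $\varphi=1$ on $\overline{B(0,1/2)}$, and let $P(x):=x+\kappa\varphi(x)\e$. For small $\kappa$ this is a diffeomorphism with $\nabla P=I+O(\kappa)$. The set $D^\flat:=(P\circ S)^{-1}(\Hs)$ is $\{G>0\}$, where
\[
G(x)=x_{n+1}\cos\theta(x)+(1-|t|)\,|\sin\theta(x)|+\kappa\varphi(S(x)).
\]
Consider the segment $\{|t|<1,\ y=0\}$. On it, $G=\kappa$ for $|t|\leq1/2$, and $G\geq(1-|t|)|\sin\theta|>0$ for $1/2<|t|<1$. In a neighborhood of the endpoints $\pm e_1$ we have $G=1-|t|$. By compactness, for all sufficiently small $\rho>0$,
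\begin{equation}\label{eq.cylinder}
D^\flat\cap\{|t|<1+\rho,\ |y|<\rho\}=\{|t|<1,\ |y|<\rho\}.
\end{equation}
We fix such a $\rho=\rho(\kappa)\leq\kappa$. We take $\kappa$ small enough that $2\rho<\rho_0$.

\emph{Bending the mirrors.} Let $k\geq\rho^{-2}$ be a large element of $\pi\mathbb N$, and let $\phi_k$ and $\tau_k$ be as in Lemma \ref{lm.beam}. Fix $\chi_0\in C_c^\infty(-\frac32,\frac32)$ with $\chi_0=1$ on $[-\frac54,\frac54]$, and set
\[
\Psi(t,y):=\Big(t+\chi_0(t)\chi(|y|/\rho)\big(\tau_k(t,y)-t\big),\ y\Big).
\]
By (\ref{eq.phase}), $|\Psi(x)-x|\leq C\rho^2$ and $|\nabla\Psi-I|\leq C\rho$. For small $\kappa$, then, $\Psi$ is a diffeomorphism that moves points by at most $\rho/4$. Define
\[
\Theta:=\Psi^{-1}\circ S^{-1}\circ P^{-1},\qquad\text{so that}\qquad D=\Psi^{-1}(D^\flat).
\]
All three factors are the identity outside $B(0,2)$. The map $P^{-1}$ only moves points of $B(0,3/4)$, and in that ball $|\nabla\theta|\leq C\kappa$. Hence $|\theta\circ P^{-1}-\theta|\leq C\kappa$, and the chain rule gives
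\[
\nabla\Theta(x)=\mathcal R_{\theta(x)}+O(\kappa).
\]
This proves \ref{item.a}. It also shows that on $\partial\Hs$,
\[
\nu_D\circ\Theta=-\frac{(\nabla\Theta)^{-T}\e}{|(\nabla\Theta)^{-T}\e|}=-\mathcal R_\theta\e+O(\kappa),
\]
so \ref{item.b} follows from (\ref{eq.bmo}).

\emph{The quasimode.} Let $Z':=\{|t|<1+\rho/2,\ |y|<\rho\}$. On $Z'$ we have $\Psi=(\tau_k,y)$ and $|\tau_k-t|\leq\rho/4$. By (\ref{eq.cylinder}),
\[
D\cap Z'=Z'\cap\{|\tau_k|<1\}\subset\{|t|\leq1+\rho/4\}.
\]
The function
\[
u:=\im e^{ik\phi_k}=e^{-k\im\phi_k}\sin(k\tau_k)
\]
solves $(\Delta+k^2)u=0$. Because $k\in\pi\mathbb N$, it vanishes on $\partial D\cap Z'\subset\{|\tau_k|=1\}$. Put $q:=\chi(3|y|/\rho)u$ in $\overline D\cap Z'$, and $q:=0$ in the rest of $\overline D$. The support of $q$ is a compact subset of $Z'$, so $q\in C^\infty(\overline D)$, and $q=0$ on $\partial D$.

The function $(\Delta+k^2)q$ is supported where $|y|\geq\rho/3$. There $|u|+k^{-1}|\nabla u|\leq Ce^{-k\rho^2/108}$, by (\ref{eq.decay}). Since $\rho^{-2}\leq k$, it follows that
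\[
\Vert(\Delta+k^2)q\Vert_{L^2(D)}\leq Ck^2e^{-k\rho^2/108}.
\]
On the set $\{|t|<1/2,\ |y|<k^{-1/2}/3\}\subset D$ we have $q=u$, $e^{-k\im\phi_k}\gtrsim1$, and $\frac12\leq\partial_t\tau_k\leq2$. Integrating $\sin^2(k\tau_k)$ first in $t$, we get $\Vert q\Vert_{L^2(D)}\gtrsim k^{-n/4}$. So \ref{item.c} holds with $c_\kappa:=\rho^2/200$ once $k$ is large. Claim \ref{claim.cavity} is proved.

\medskip
{\bf Part 2. From the quasimode to a localized eigenspace.}

Let $U\subset B(0,3)$ be a smooth domain that coincides with $\Hs$ in a ball $B(z,R)\subset B(0,3)$, where $z\in\partial\Hs$. Fix $\kappa$, let $k$ and $\Theta$ be as in Claim \ref{claim.cavity}, and put
\begin{equation}\label{eq.h}
h:=\exp\Big(-\frac{c_\kappa k}{n+4}\Big),\qquad\lambda:=\frac kh.
\end{equation}
We take $k$ so large that $32h<R$. For $a\in[0,1/2]$ we insert a copy of the resonator of size $e^ah$:
\[
\Theta^a(x):=z+e^ah\,\Theta\Big(\frac{x-z}{e^ah}\Big),\qquad U^a:=\Theta^a(U).
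\]

\begin{claim}\label{claim.mode}
If $k$ is large enough, there are $a\in(0,1/2)$ and $m\geq1$ such that $\lambda^2/3\leq E_m(U^a)\leq\lambda^2+1$, and every normalized eigenfunction with eigenvalue $E_m(U^a)$ satisfies
\[
\int_{U^a\setminus B(z,16h)}\psi^2\,dx<C_0k^{-2},\qquad C_0=C_0(n).
\]
\end{claim}

Let $T_a$ be the flow of $X_{z,8h}$. It preserves $\Hs$ and is the identity outside $B(z,16h)$, so $T_a(U)=U$. For $a\in[0,1/2]$, it acts on $B(z,2h)$ as the dilation by $e^a$ about $z$. Hence $\Theta^a=T_a\circ\Theta^0\circ T_a^{-1}$ and $U^a=T_a(U^0)$. Lemma \ref{lm.hadamard} therefore applies to $E_m(a):=E_m(U^a)$.

Let $\mathcal E(a):=\lambda^2e^{-2a}$. The function $q((x-z)/(e^ah))$ belongs to the domain of the Dirichlet Laplacian of $U^a$. By Claim \ref{claim.cavity} \ref{item.c} and the spectral theorem, $U^a$ has an eigenvalue within $h^{-2}e^{-c_\kappa k}=h^{n+2}$ of $\mathcal E(a)$. Put
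\[
d:=2h^{n+2},\qquad f_m:=E_m-\mathcal E,\qquad I_m:=\{a\in(0,1/2):|f_m(a)|<d\}.
\]
For large $k$ we have $d<1$, and the sets $I_m$ cover $(0,1/2)$. Since $U^a$ lies in the cube $(-3,3)^{n+1}$, domain monotonicity gives $E_m(a)\gtrsim m^{2/(n+1)}$. So $I_m$ is empty unless $m\leq C\lambda^{n+1}$.

Suppose that, for every $m$, we had $f_m'\geq1$ almost everywhere on $I_m$. The function $\tilde f_m:=\max\{-d,\min\{f_m,d\}\}$ is Lipschitz, and $\tilde f_m'=f_m'{\bf1}_{I_m}$ almost everywhere. Then
\[
|I_m|\leq\int_{I_m}f_m'\,da=\tilde f_m(1/2)-\tilde f_m(0)\leq2d.
\]
Summing in $m$ would give
\[
\frac12\leq C\lambda^{n+1}h^{n+2}=Ck^{n+1}h,
\]
which is false for large $k$ by (\ref{eq.h}).

Consequently $f_m'<1$ on a subset of positive measure of some $I_m$. Choose $a$ in this subset at which all the functions $E_l(\cdot)$ are differentiable, and write $E:=E_m(a)$. Since $|E-\mathcal E(a)|<1$, we have $\lambda^2/3\leq E\leq\lambda^2+1$ for large $k$. Let $\psi$ be any normalized eigenfunction of $U^a$ with eigenvalue $E$. By Lemma \ref{lm.hadamard},
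\[
Q_{z,8h}(\psi,\psi)=-E_m'(a)=2\mathcal E(a)-f_m'(a)>2E-3.
\]
The upper bound in (\ref{eq.twosided}) now yields
\[
2E\int_{U^a\setminus B(z,16h)}\psi^2\leq3+Ch^{-2}.
\]
As $Eh^2\geq k^2/3$, Claim \ref{claim.mode} follows.

\medskip
{\bf Part 3. Construction of the domain.}

We first flatten the ball $\mathbb B:=B(\e,1)$ near the origin. Write $x'=(x_1,\dots,x_n)$ and, for small $R_0>0$, let
\[
\Phi_0(x):=x-\chi\Big(\frac{|x|}{2R_0}\Big)\Big(1-\sqrt{1-|x'|^2}\Big)\e.
\]
Then $|\nabla\Phi_0-I|\leq CR_0$ and $|\Phi_0(x)-x|\leq CR_0^2$. So $\Phi_0$ is a diffeomorphism, and $\Omega_0:=\Phi_0(\mathbb B)\subset B(0,3)$ is a smooth domain that coincides with $\Hs$ in $B(0,R_0)$. Put $\kappa_j:=2^{-j}\kappa_0$. We fix $R_0$ and $\kappa_0$ to be small multiples of $\ep$.

Suppose that $\Omega_{j-1}\subset B(0,3)$ is a smooth domain that coincides with $\Hs$ in $B(0,R_{j-1})$. Apply Part 2 with
\[
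U=\Omega_{j-1},\qquad z=x_j:=\tfrac12R_{j-1}e_1,\qquad R=\tfrac14R_{j-1},\qquad\kappa=\kappa_j.
\]
We choose $k=k_j\geq j$ so large that Claim \ref{claim.mode} holds and the numbers $h_j,\lambda_j$ in (\ref{eq.h}) satisfy
\begin{equation}\label{eq.choice}
\lambda_j\geq10,\qquad\frac{23(n+4)}{c_{\kappa_j}}\leq\Big(\log\frac1{h_j}\Big)^{\ep}.
\end{equation}
Let $a_j$ and $m_j$ be given by the claim, let $\Lambda_j$ be the corresponding map $\Theta^{a_j}$, and set
\[
\Omega_j:=\Lambda_j(\Omega_{j-1}),\qquad r_j:=16h_j.
\]
The smooth domain $\Omega_j$ coincides with $\Hs$ in $B(0,R_{j-1}/4)$. Finally, choose $R_j\leq R_{j-1}/4$ for which Lemma \ref{lm.stable} holds with $U=\Omega_j$, $B=B(x_j,r_j)$, $m=m_j$ and $\eta=C_0k_j^{-2}$. This completes the inductive step.

The map $\Lambda_j$ is the identity outside $B(x_j,4h_j)\subset\{R_{j-1}/4<|x|<3R_{j-1}/4\}$, and these annuli are pairwise disjoint. Hence the diffeomorphisms $\Lambda_j\circ\dots\circ\Lambda_1$ and their inverses have derivatives of norm at most $1+C\kappa_0$, by Claim \ref{claim.cavity} \ref{item.a}. They converge uniformly to a $(1+C\kappa_0)$-bi-Lipschitz homeomorphism $\Lambda$, which fixes $0$ and is a smooth diffeomorphism away from $0$. We define
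\[
\Omega:=\Lambda(\Omega_0)=(\Lambda\circ\Phi_0)(\mathbb B).
\]
By the choice of $R_0$ and $\kappa_0$, the map $\Lambda\circ\Phi_0$ is $(1+\ep)$-bi-Lipschitz.

\emph{Proof of \ref{item.geom}.} Only the condition $\nu_\Omega\in\VMO(\sigma)$ remains to be checked. A bi-Lipschitz map between Ahlfors regular sets preserves $\VMO$, so we may work with $\nu_\Omega\circ\Lambda$ on $\partial\Omega_0$. Away from the origin,
\[
\nu_\Omega\circ\Lambda=\nu_{\Omega_0}+\sum_{j\geq1}N_j,
\]
where $N_j$ is a translated and dilated copy of the function $\nu_D\circ\Theta+\e$ from the $j$-th step. The $N_j$ are smooth, with disjoint supports in $\partial\Hs\cap B(0,3R_0/4)$. By Claim \ref{claim.cavity} \ref{item.b}, $\Vert N_j\Vert_{\BMO(\partial\Hs)}\leq C\kappa_j$.

A surface ball of $\partial\Omega_0$ of radius less than $R_0/8$ either misses all these supports or is a ball of $\partial\Hs$. So, for each $J$, the mean oscillation of $\sum_{j>J}N_j$ on such a ball is at most $C2^{-J}$. The function $\nu_{\Omega_0}+\sum_{j\leq J}N_j$ is uniformly continuous. Letting the radius tend to $0$ and then $J\to\infty$, we conclude that $\nu_\Omega\circ\Lambda\in\VMO$.

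\medskip
{\bf Part 4. The eigenfunctions.}

\emph{Proof of \ref{item.mass}.} Let $E_j:=E_{m_j}(\Omega)$, and let $\psi_j$ be a corresponding normalized eigenfunction. The domains $\Omega$ and $\Omega_j$ agree outside $B(0,R_j)$. By Lemma \ref{lm.stable} and Claim \ref{claim.mode},
\begin{equation}\label{eq.final}
\frac{\lambda_j^2}4\leq E_j\leq2\lambda_j^2,\qquad\int_{\Omega\setminus B(x_j,r_j)}\psi_j^2<C_0k_j^{-2}.
\end{equation}
In particular $E_j\to\infty$ and $\log(1/h_j)\leq\log E_j$. From (\ref{eq.h}) and (\ref{eq.choice}),
\[
r_j=\frac{16k_j}{\lambda_j}\leq23k_jE_j^{-1/2}=\frac{23(n+4)}{c_{\kappa_j}}E_j^{-1/2}\log\frac1{h_j}\leq E_j^{-1/2}(\log E_j)^{1+\ep}.
\]

\emph{Proof of \ref{item.flux}.} Since $2r_j<R_{j-1}/4$, the ball $\overline{B(x_j,2r_j)}$ does not contain the origin, and $\partial\Omega$ is smooth near it. We apply Lemma \ref{lm.rellich} with $z=x_j$ and $r=r_j$. By (\ref{eq.final}), $E_jr_j^2\geq64k_j^2$. The lower bound in (\ref{eq.twosided}) therefore gives
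\[
Q(\psi_j,\psi_j)\geq2E_j(1-Ck_j^{-2})\geq E_j
\]
for large $j$, and we discard the remaining indices. The field in (\ref{eq.rellich}) is bounded by $2r_j$ and vanishes outside $B(x_j,2r_j)$. Hence
\[
\int_{\partial\Omega\cap B(x_j,2r_j)}|\partial_\nu\psi_j|^2\,d\sigma\geq\frac{E_j}{2r_j}.
\]
Now $\sigma(B(x_j,2r_j))\lesssim r_j^n$, so for $p\in[2,\infty]$ H\"older's inequality yields
\[
\Vert\partial_\nu\psi_j\Vert_{L^p(\sigma)}\gtrsim E_j^{1/2}r_j^{-1/2-n(1/2-1/p)}=E_j^{1/2}r_j^{-\beta_p}.
\]
Inserting the bound for $r_j$ from \ref{item.mass}, we obtain (\ref{eq.lower}). This completes the proof of Theorem \ref{thm.local}.\hfill$\square$

\medskip
\noindent\emph{Proof of Corollary \ref{cor.sharp}.} In (i), the condition on $s$ is sufficient by Theorem \ref{thm.upper} and Proposition \ref{prop.kt}, since the eigenvalues of a fixed domain are bounded below. For necessity, take the domain of Theorem \ref{thm.local}. At each $\xi\in\partial\Omega\setminus\{0\}$ the gradient of $\psi_j$ is continuous up to the boundary, and a short segment of the inner normal lies in $\gamma(\xi)$. Thus $|\partial_\nu\psi_j(\xi)|\leq\NT(\nabla\psi_j)(\xi)$, and (\ref{eq.lower}) applies.

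Statement (ii) follows from Theorem \ref{thm.local} \ref{item.mass}, because $\int_{B(x_j,r_j)}\psi_j^2\lesssim r_j^{n+1}\Vert\psi_j\Vert_\infty^2$.

For (iii), take $w(t,x)=\cos(t\sqrt{E_j})\psi_j(x)$. The left-hand side of (\ref{eq.wave}) is comparable to $\Vert\partial_\nu\psi_j\Vert_{L^2(\sigma)}$, and the right-hand side equals $E_j^{s/2}$. For $s<3/2$, this contradicts (\ref{eq.lower}).\hfill$\square$

\end{document}
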